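\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof That a Gaussian Wiretap Channel With ADCs Has Positive Secrecy Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a complex Gaussian wiretap channel in which both receivers use finite-resolution analog-to-digital converters (ADCs). Nam and Lee proved that a Wyner code achieves a positive secrecy rate on this channel whenever the two gains differ in magnitude. We give a short proof of their theorem that treats all resolutions, thresholds and phases at once. As in their proof, the input is binary and one point is sent to infinity. The other point is now the solution of a single linear equation over the complex numbers. This removes the phase alignment, the trigonometric computation and the reduction to one-bit ADCs. By a separate argument, we also show that the secrecy capacity is zero only when the gains have equal magnitude and the legitimate quantizer is a coarsening of the eavesdropper's.
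\end{abstract}

\section{Introduction}

In the wiretap channel of Wyner \cite{wyner}, a message must be delivered to one receiver and concealed from another. Csisz\'ar and K\"orner \cite{CK} found the largest rate at which this can be done over a general discrete memoryless channel. For the Gaussian channel, this rate is zero unless the legitimate receiver has the larger signal-to-noise ratio \cite{LH}.

The situation changes when the receivers quantize their observations. Nam and Lee \cite{NL} showed that, with finite-resolution analog-to-digital converters (ADCs) at both receivers, a positive secrecy rate is achievable as soon as the gains differ in magnitude. The eavesdropper may have both the stronger signal and the finer ADCs. Their proof passes through the real channel, the complex channel with symmetric one-bit ADCs at the legitimate receiver, the channel with shifted thresholds, and finally the general channel.

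In this paper, we prove the general statement directly. The probability that a receiver observes a given corner cell of its quantizer is one fixed increasing function, evaluated at a complex affine function of the input. The two affine functions have different slopes, so their difference takes every complex value. We can therefore choose an input at which the eavesdropper's corner probability is the larger one, and this is enough for a positive rate.

Section \ref{sec:problem} gives the model and compares our argument with earlier work. Section \ref{sec:achievability} contains the whole proof of the theorem. Section \ref{sec:zero}, which that proof does not use, determines exactly when the secrecy capacity vanishes. Section \ref{sec:conclusion} concludes.

\subsection{Notations}
We write $j=\sqrt{-1}$, and $\mathcal{R}(z)$ and $\mathcal{I}(z)$ for the real and imaginary parts of $z$. The open first quadrant is
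\begin{equation*}
K=\{z\in\mathbb{C}:\mathcal{R}(z)>0,\ \mathcal{I}(z)>0\}.
\end{equation*}
The symbol $N$ denotes a $\mathcal{CN}(0,2)$ variable, whose real and imaginary parts are independent standard normal variables. The standard normal tail function is $Q(\cdot)$, and the binary entropy function is $h(\cdot)$. The abbreviation a.e.\ refers to Lebesgue measure on $\mathbb{C}$.

\section{Problem Formulation}\label{sec:problem}

\subsection{Model}
A finite-resolution ADC divides $\mathbb{R}$ into finitely many intervals, at least two, and reports the interval containing its input. Each receiver applies one ADC to the real part of its signal and one to the imaginary part. The four ADCs are arbitrary. Thus receiver $i$ has a quantizer $\mathcal{Q}_i$ whose cells form a finite grid with sides parallel to the axes, and it observes
\begin{equation}
Y_i=\mathcal{Q}_i(w_iX+N_i),\qquad i=1,2.
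\end{equation}
Receiver $1$ is legitimate and receiver $2$ is the eavesdropper. The gains $w_1,w_2\in\mathbb{C}\setminus\{0\}$ are known constants. The noises $N_1,N_2\sim\mathcal{CN}(0,2)$ are independent of each other and of $X$, and the channel is memoryless.

An encoder, which may be randomized, maps a uniform message $M\in\{1,\dots,2^{\lceil nR\rceil}\}$ to an input $X^n$ satisfying $\mathbb{E}[\sum_{l=1}^n|X_l|^2]\le nJ$, where $J>0$. The rate $R$ is achievable if, along some sequence of codes, both the error probability of receiver $1$ and $\frac1n I(M;Y_2^n)$ tend to zero. The supremum of these rates is the secrecy capacity $C_s$.

\subsection{Previous Work and Our Contribution}

\subsubsection{Wiretap Channel}
To pass from mutual information to codes, we use the following theorem of \cite{CK}. Consider a memoryless wiretap channel with finite alphabets and no input constraint. For any finite-valued $U$ such that $U-X-(Y_1,Y_2)$ is a Markov chain, every rate below
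\begin{equation}\label{eq:CK}
I(U;Y_1)-I(U;Y_2)
\end{equation}
is achievable. The choice $U=X$ gives the rate of the Wyner code,
\begin{equation}
R_s(P_X):=I(X;Y_1)-I(X;Y_2).
\end{equation}

\subsubsection{Wiretap Channel With ADCs}
Sheikholeslami, Goeckel and Pishro-Nik \cite{SGP} obtained secrecy from the limitations of the eavesdropper's ADC with the help of a short-lived shared key. The keyless model above is that of Nam and Lee \cite{NL}, who had earlier studied one-bit ADCs in \cite{NLitw}. Their main result is that, if $|w_1|\ne|w_2|$, some $P_X$ of finite power has $R_s(P_X)>0$. It appears as Theorem III.1 of \cite{NL} for one-bit ADCs at the legitimate receiver and as Corollary III.3 in general (we follow the numbering of the arXiv version). We know of no other proof.

Their input takes the values $ae^{j\Phi}$ and $be^{j\Phi}$, with $a$ and $b$ real. As $b\to\infty$, both channels become Z-channels, and it suffices to compare two crossover probabilities. To make this comparison with the one real parameter $a$, they tune $\Phi$ to the phase difference of the gains and verify a trigonometric identity. They then reach general legitimate ADCs by translating the input and applying the data processing inequality.

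\subsubsection{Our Contribution}
The binary input, the Z-channel limit, the use of the symmetry of the noise, and the burst transmission in Corollary \ref{cor:capacity} are all taken from \cite{NL}. No result of that paper is assumed. The new step is to choose the finite input point in the whole plane, independently of the direction in which the other point escapes. The comparison of crossover probabilities then becomes one linear equation, which absorbs the phases and the thresholds of both receivers. No angle is computed and no special case is treated first. We also work with equivocations, whose monotonicity is visible without differentiation.

Section \ref{sec:zero} uses two input distributions that the eavesdropper cannot tell apart. This device is known from the work of Yu and Tan on perfect stealth and secrecy \cite{YT}, and from work on perfect privacy \cite{Calmon,RG}. Our contribution there is to show that such distributions exist for every quantized Gaussian channel outside an explicit degraded class.

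\section{Achievability of a Positive Secrecy Rate}\label{sec:achievability}

The following statement contains both Theorem III.1 and Corollary III.3 of \cite{NL}, since a distribution on two points has finite power.

\begin{theorem}\label{thm:main}
Let both receivers have arbitrary finite-resolution ADCs, and let $|w_1|\ne|w_2|$. Then there are $a,b\in\mathbb{C}$ such that the uniform distribution $P_X$ on $\{a,b\}$ satisfies $R_s(P_X)>0$.
\end{theorem}

The idea is as follows. A distant point $b$ drives each receiver into a corner cell of its grid. In the limit, a receiver is uncertain about $X$ only when it observes that cell. We therefore want a point $a$ that falls in the eavesdropper's corner more often than in the legitimate receiver's.

\begin{IEEEproof}
1) \emph{The corner cells.}
Fix any $u\in\mathbb{C}$ such that neither $w_1u$ nor $w_2u$ lies on a coordinate axis. Choose $\epsilon_i\in\{\pm1,\pm j\}$ with $\epsilon_iw_iu\in K$, and put $v_i=\epsilon_iw_i$.

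Multiplication by $\epsilon_i$ turns the grid of $\mathcal{Q}_i$ into another grid with sides parallel to the axes. Up to its boundary, the upper right cell of this grid is $c_i+K$ for some $c_i\in\mathbb{C}$. Let $\bar y_i$ be the output corresponding to this cell. Then, outside an event of probability zero, $Y_i=\bar y_i$ exactly when $v_iX+\epsilon_iN_i\in c_i+K$. Since $\epsilon_iN_i$ is distributed as $N$,
\begin{equation}\label{eq:corner}
P_{Y_i|X}(\bar y_i|x)=G(v_ix-c_i),
\end{equation}
where
\begin{equation*}
G(z):=\mathbb{P}\{z+N\in K\}=Q(-\mathcal{R}(z))\,Q(-\mathcal{I}(z)).
\end{equation*}

2) \emph{The input points.}
Since $|v_1|\neq|v_2|$, the linear equation
\begin{equation}\label{eq:linear}
v_2a-c_2=(v_1a-c_1)+(1+j)
\end{equation}
has a solution $a\in\mathbb{C}$. The function $G$ is strictly increasing in both $\mathcal{R}(z)$ and $\mathcal{I}(z)$. Hence the probabilities $p_i:=P_{Y_i|X}(\bar y_i|a)$ satisfy
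\begin{equation}\label{eq:order}
0<p_1<p_2<1.
\end{equation}
Let $b=tu$ with $t>0$. Since $v_iu\in K$, \eqref{eq:corner} gives $P_{Y_i|X}(\bar y_i|b)\to1$ as $t\to\infty$, for $i=1,2$.

3) \emph{The equivocations.}
Let $X$ be uniform on $\{a,b\}$. The equivocation $H(X|Y_i)$ is continuous in the finitely many transition probabilities, so its limit is the equivocation of the limiting channel. In that channel, every output other than $\bar y_i$ reveals that $X=a$. The output $\bar y_i$ has probability $(1+p_i)/2$, and it gives $a$ the posterior probability $p_i/(1+p_i)$. Therefore
\begin{equation}\label{eq:equiv}
\lim_{t\to\infty}H(X|Y_i)=\frac{1+p_i}{2}\cdot h\!\left(\frac{p_i}{1+p_i}\right).
\end{equation}
Both factors are positive and strictly increasing in $p_i\in(0,1)$, because $p_i/(1+p_i)$ increases and stays below $1/2$. By \eqref{eq:order}, $R_s(P_X)=H(X|Y_2)-H(X|Y_1)$ has a positive limit. It is thus positive for all large $t$.
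\end{IEEEproof}

\begin{corollary}\label{cor:capacity}
If $|w_1|\ne|w_2|$, then $C_s>0$ for every $J>0$.
\end{corollary}

\begin{IEEEproof}
Take $a$, $b$ and $P_X$ from Theorem \ref{thm:main}, and let $\alpha=\min\{1,J/\max(|a|^2,|b|^2)\}$. In the first $\lfloor\alpha n\rfloor$ channel uses, apply the codes given by \eqref{eq:CK} with $U=X$ and input alphabet $\{a,b\}$. Send $0$ in the remaining uses. The power constraint holds, and the remaining outputs are independent of the message and of the earlier outputs. Hence $C_s\ge\alpha R_s(P_X)>0$.
\end{IEEEproof}

\begin{remark}\label{rem:phase}
The hypothesis was used only to ensure that $v_1\ne v_2$. Both results therefore hold whenever $w_1/w_2\notin\{\pm1,\pm j\}$, even if $|w_1|=|w_2|$.
\end{remark}

\begin{remark}
The argument of \cite{NL} also covers real channels and unequal input probabilities, and so does ours. For a real channel, take $K=(0,\infty)$, $u=1$, $\epsilon_i\in\{\pm1\}$ and $G(z)=Q(-z)$, and replace $1+j$ by $1$ in \eqref{eq:linear}. If $P_X(a)=\phi\in(0,1)$, the limit in \eqref{eq:equiv} becomes $(r+s)\,h(s/(r+s))$ with $r=1-\phi$ and $s=\phi p_i$. Its derivative in $s$ is $\log(1+r/s)>0$.
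\end{remark}

\section{On the Channels With Zero Secrecy Capacity}\label{sec:zero}

Remark \ref{rem:phase} leaves four values of $w_1/w_2$ undecided. In this section, we settle them by allowing an auxiliary variable $U$. The argument also gives a second proof of Corollary \ref{cor:capacity} that needs no large inputs. It does not show that $R_s(P_X)>0$, so it does not replace Theorem \ref{thm:main}.

Let $F_i(x)=\mathcal{Q}_i(w_ix)$ be the quantizer of receiver $i$ as seen from the input plane.

\begin{theorem}\label{thm:zero}
If $|w_1|=|w_2|$ and $F_1=\psi\circ F_2$ a.e.\ for some map $\psi$, then $C_s=0$. In every other case, and for every $J>0$, there are a binary $U$ and an input $X$ with finite support in $D=\{x:|x|^2<J\}$ such that $U-X-(Y_1,Y_2)$ and
\begin{equation}\label{eq:perfect}
I(U;Y_2)=0<I(U;Y_1).
\end{equation}
In particular, $C_s>0$.
\end{theorem}

\begin{IEEEproof}
For bounded measurable $f$ and $s>0$, let $T_sf(x)=\mathbb{E}[f(x+\sqrt{s}N)]$, so that $T_sT_{s'}=T_{s+s'}$. Up to a Gaussian factor and a scaling, $T_sf$ is the two-sided Laplace transform of $e^{-|z|^2/(2s)}f(z)$ on $\mathbb{R}^2$. Hence $T_sf$ is real analytic and determines $f$ a.e. With $s_i=|w_i|^{-2}$, we have
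\begin{equation}\label{eq:heat}
P_{Y_i|X}(y|\cdot)=T_{s_i}\mathbf{1}_{\{F_i=y\}}.
\end{equation}

In the first case of the theorem, \eqref{eq:heat} shows that $\psi(Y_2)$ and $Y_1$ have the same law given $X$. Then $I(M;Y_1^n)\le I(M;Y_2^n)$ for every code, and Fano's inequality gives $C_s=0$.

In every other case, we claim that some function $\beta=P_{Y_1|X}(y|\cdot)$ is not, on $D$, a linear combination of the functions $P_{Y_2|X}(y'|\cdot)$. Suppose the contrary. Then, for each output $y$ of receiver $1$, the indicator $f=\mathbf{1}_{\{F_1=y\}}$ satisfies
\begin{equation}\label{eq:span}
T_{s_1}f=T_{s_2}g
\end{equation}
for some real function $g$ of $F_2$. This holds on $D$, and hence on $\mathbb{C}$ by analyticity.

If $s_1=s_2$, then $f=g$ a.e.\ for each $y$. So $F_1$ is a.e.\ a function of $F_2$, which is the excluded case.

If $s_1\ne s_2$, cancel $T_{\min(s_1,s_2)}$ in \eqref{eq:span}. One of $f$ and $g$ then equals a.e.\ the image of the other under $T_{|s_1-s_2|}$, which is continuous. A continuous function on $\mathbb{C}$ whose values lie a.e.\ in a finite set is constant. Thus both sides of \eqref{eq:span} are constant, and so $f$ is a.e.\ constant. This is impossible, because a cell and its complement both have positive area. The claim follows.

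By the claim, no linear functional sends the vector $P_{Y_2|X}(\cdot|x)$ to $\beta(x)$ for all $x\in D$. So some finite linear relation among these vectors fails for $\beta$. That is, there is a finitely supported $\mu:D\to\mathbb{R}$ with
\begin{equation*}
\sum_x\mu(x)P_{Y_2|X}(\cdot|x)=0,\qquad \sum_x\mu(x)\beta(x)\ne0.
\end{equation*}
Summing the first identity over the outputs gives $\sum_x\mu(x)=0$. After scaling, the positive and negative parts of $\mu$ are therefore probability distributions. Let a fair bit $U$ select the one from which $X$ is drawn. The two choices induce the same law of $Y_2$ and different laws of $Y_1$, which is \eqref{eq:perfect}. Every input point meets the power constraint, so \eqref{eq:CK} gives $C_s>0$.
\end{IEEEproof}

\section{Conclusion and Discussions}\label{sec:conclusion}
We proved the positivity theorem of Nam and Lee for arbitrary finite-resolution ADCs using the corner formula \eqref{eq:corner}, the linear equation \eqref{eq:linear} and the limit \eqref{eq:equiv}. We also identified the channels whose secrecy capacity is zero.

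Our inputs are chosen to make the proofs short, and we make no claim that their rates are close to $C_s$. The necessary condition on optimal Wyner inputs in \cite[Section IV]{NL} is a separate result, which we have not revisited. It would be of interest to know for which ADCs a Wyner code alone achieves a positive rate when $w_1/w_2\in\{\pm1,\pm j\}$.

\begin{thebibliography}{9}

\bibitem{wyner}
A. D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol. 54, no. 8, pp. 1355--1387, 1975.

\bibitem{CK}
I. Csisz\'ar and J. K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol. 24, no. 3, pp. 339--348, 1978.

\bibitem{LH}
S. K. Leung-Yan-Cheong and M. E. Hellman, ``The Gaussian wire-tap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 24, no. 4, pp. 451--456, 1978.

\bibitem{NL}
S.-H. Nam and S.-H. Lee, ``Secrecy capacity of a Gaussian wiretap channel with ADCs is always positive,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, pp. 1186--1196, 2022; arXiv:2006.00191.

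\bibitem{SGP}
A. Sheikholeslami, D. Goeckel, and H. Pishro-Nik, ``Everlasting secrecy by exploiting non-idealities of the eavesdropper's receiver,'' arXiv:1210.1790, 2012.

\bibitem{NLitw}
S.-H. Nam and S.-H. Lee, ``Secrecy capacity of a Gaussian wiretap channel with one-bit ADCs is always positive,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2019, pp. 1--5.

\bibitem{YT}
L. Yu and V. Y. F. Tan, ``Asymptotic coupling and its applications in information theory,'' arXiv:1712.06804, 2017.

\bibitem{Calmon}
F. P. Calmon, A. Makhdoumi, M. M\'edard, M. Varia, M. Christiansen, and K. R. Duffy, ``Principal inertia components and applications,'' arXiv:1704.00820, 2017.

\bibitem{RG}
B. Rassouli and D. G\"und\"uz, ``On perfect privacy,'' arXiv:1712.08500, 2017.

\end{thebibliography}

\end{document}
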